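\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=.9in]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{THEOREM}{Theorem}[section]
\newtheorem{COROL}[THEOREM]{Corollary}
\newtheorem{LEMMA}[THEOREM]{Lemma}
\newtheorem{PROP}[THEOREM]{Proposition}
\theoremstyle{definition}
\newtheorem{DEF}[THEOREM]{Definition}
\theoremstyle{remark}
\newtheorem{REMARK}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\p}{\partial}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\new}{\mathrm{new}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\title[Spontaneous Cluster Formation]{Spontaneous Cluster Formation\\ for Alignment Dynamics in the Plane}
\author{Claude}
\date{Autonomous unpublished manuscript}

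\begin{document}

\begin{abstract}
We prove that sticky particle solutions of the Euler-alignment system in two or more dimensions are not unique, even for real analytic data without vacuum that are arbitrarily close to one-dimensional data. A line of concentrated mass can tear at a freely chosen place and time, and two point clusters then grow from zero mass. This happens for every analytic communication protocol with a reflection symmetry, and in particular for the pressureless Euler equations. For constant protocols we also show that the limiting flock is not determined by the data, and that no rule for selecting a sticky solution makes the one-dimensional entropy solution stable under transverse perturbations.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{The Euler-alignment system}
We study the hydrodynamic form of the Cucker--Smale model \cite{CS},
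\begin{equation}\label{e:EA}
\left\{\begin{aligned}
\p_t\rho+\nabla\cdot(\rho u)&=0,\\
\p_t(\rho u)+\nabla\cdot(\rho u\otimes u)&=\rho\,(b-au),
\end{aligned}\right.
\qquad a=\phi*\rho,\quad b=\phi*(\rho u),
\end{equation}
with initial data $(\rho^0,u^0)$. The communication protocol $\phi$ is even and nonnegative. The choice $\phi\equiv0$ gives the pressureless Euler equations. Our domain is $\T^2$, $\R^2$ or $\R\times\T$, where $\T=\R/2\pi\mathbb Z$. We write $z=(x,y)$ and $u=(v,w)$.

Smooth solutions of \eqref{e:EA} can concentrate mass in finite time. In one dimension the later evolution is well understood. For $\phi\equiv0$ it is given by sticky particle dynamics \cite{BG,HW,NS}. Leslie and Tan \cite{LT1} extended this theory to general protocols and obtained a unique and stable entropy solution. They then showed in \cite{LT2} that the clusters of this solution can be predicted from the initial data, by means of the convex envelope of a flux. Galtung \cite{G} recovered the same solutions as gradient flows.

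In higher dimensions, comparable results are available for \emph{unidirectional} velocities, $w\equiv0$. Infinite-time concentration of classical solutions is described in \cite{LLST}, and Adeleke and Leslie \cite{AL} have recently established existence, uniqueness and stability of entropic solutions. These works lead to two questions.
\begin{itemize}
\item Do smooth data determine the sticky solution, and hence its clusters, when the velocity is not unidirectional?
\item Are the one-dimensional predictions approximately correct when the transverse velocity is small?
\end{itemize}
We show that the answer to both is no.

\subsection{Sticky solutions in several dimensions}
Conditional expectations below are taken with respect to $\rho^0$, normalized to have mass one. We refer to initial positions as \emph{labels}.

\begin{DEF}[Sticky solutions]\label{d:sticky}
A \emph{sticky solution} is a Borel family of trajectories $Z(z,t)$, uniformly Lipschitz in $t$, with $Z(z,0)=z$ and the following properties.
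\begin{itemize}
\item[(S1)] Outside one null set of labels, $Z(z,s)=Z(z',s)$ implies $Z(z,t)=Z(z',t)$ for all $t\ge s$.
\item[(S2)] For almost every $t$,
\[
\dot Z(t)=\E\Big[u^0+\int_0^tF(s)\dd s\ \Big|\ Z(t)\Big],
\]
where $F(z,t)=\int\phi(Z(z,t)-Z(z',t))(\dot Z(z',t)-\dot Z(z,t))\rho^0(z')\dd z'$.
\end{itemize}
Its density and velocity are given by $\rho(t)=Z(t)_\#\rho^0$ and $u(Z(t),t)=\dot Z(t)$.
\end{DEF}

Thus agents that meet stay together, and every cluster carries the total momentum of its members. For $\phi\equiv0$ this is, up to null sets, the notion introduced by Sever \cite{S} and used in \cite{BN}; see also \cite{De}. Sticky solutions satisfy \eqref{e:EA} in distributions, together with the entropy inequality for every convex function of the velocity (Lemma~\ref{l:entropy}).

The closest earlier result is due to Bressan and Nguyen \cite{BN}, who showed that existence and uniqueness of sticky solutions can fail for $\phi\equiv0$. Their data consist of infinitely many blobs, arranged so that collisions accumulate at the initial time. The initial velocity is continuous, and they point out that their construction cannot make it Lipschitz \cite[Remark 4]{BN}. Other examples of non-uniqueness start from discontinuous or singular data \cite{Hu,Da}, or use convex integration without imposing stickiness \cite{CFGS}. Point masses are also known to arise from the interaction of singular curves; see \cite{R}. In the opposite direction, Bianchini and Daneri \cite{BD} proved uniqueness for a residual set of measure data, for which no collisions occur at all.

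For generic analytic data and $\phi\equiv0$, Bressan, Chen and Huang \cite{BCH1,BCH2} continued the solution past its first singularity, with mass concentrated on an analytic curve. The three-dimensional case is treated in \cite{CEH}. It is observed in \cite{BCH1} that the equations for the curve are not hyperbolic. They do have a unique analytic solution, so one might expect analytic data to determine the sticky solution. Our results show that they do not.

\subsection{Sheets and tears}
We call the line $x=0$ the \emph{mirror}. A pair $(\rho,u)$ is \emph{symmetric} if $\rho$ and $w$ are even in $x$ and $v$ is odd in $x$. We call the absolutely continuous part of $\rho$ the \emph{gas}. A \emph{sheet} is a part of $\rho$ that has a density with respect to length on the mirror, and an \emph{atom} is a point mass.

\begin{DEF}[Tears]
Suppose a sticky solution has a sheet through $(0,y_0)$ at time $t_0$. A second sticky solution \emph{tears at $(y_0,t_0)$} if it agrees with the first for $t\le t_0$ and, on some interval $(t_0,t_0+T)$, has two atoms that issue from $(0,y_0)$ and whose masses and separation are comparable to $(t-t_0)^2$.
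\end{DEF}

The mechanism is elementary. Suppose that gas lands on a sheet with a tangential velocity smaller than that of the sheet. It then exerts a braking force \emph{per unit length}, and the sheet decelerates at some rate $g$. An atom has no length and is not braked by the gas. It therefore overtakes the sheet in front of it and absorbs it. This is the classical problem of a drop falling through mist, which has a solution that starts from zero mass with acceleration $g/3$. The gas landing on the track cleared by the atom forms a new, light sheet. This sheet runs into the rear edge of the track, where it brakes a second atom. Related linear mechanisms appear in the physics literature on thin shells \cite{O,V}.

\subsection{Assumptions and summary of results}
Our first set of assumptions concerns data on $\T^2$ that depend only on $x$. We call such data and solutions \emph{planar}.
\begin{itemize}
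\item[(A1)] $\phi\ge0$ is real analytic on $\T^2$ and even in each variable.
\item[(A2)] The data are planar, symmetric and real analytic, and $\rho^0>0$.
\item[(A3)] Let $X(\alpha,t)$ be the characteristics of the one-dimensional solution with data $(\rho^0,v^0)$ and protocol $\bar\phi(x)=\int_\T\phi(x,y)\dd y$. For some $T_*>0$ we have $X_\alpha>0$ on $\T\times[0,T_*]$, except at $(0,T_*)$, where $X_\alpha=0<X_{\alpha\alpha\alpha}$.
\end{itemize}
The second set concerns compactly supported flocks in $\R^2$.
\begin{itemize}
\item[(B1)] The data are smooth and symmetric, and they are analytic near the origin. The density has compact support, and $\rho^0(0)>0$.
\item[(B2)] The free flow $z+tu^0(z)$ is injective on $\supp\rho^0$ for $t\le T_*$. On $\supp\rho^0\times[0,T_*]$ its Jacobian vanishes only at $(0,T_*)$. The function $\tau=-x/v^0$ has a nondegenerate local minimum at the origin, with $\tau(0)=T_*$, and $1+T_*\p_yw^0(0)>0$.
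\item[(B3)] $\p_x^2w^0(0)\ne0$.
\end{itemize}
Both (A3) and (B2) say that the first singularity lies on the mirror and is nondegenerate.

When $\phi$ is constant we put $\kappa=\phi\int\rho^0$. If $\kappa>0$, every global sticky solution has a \emph{limiting profile} $\rho_\infty=\lim_{t\to\infty}\rho(\cdot+t\bar u,t)$, where $\bar u$ is the mean velocity (Lemma~\ref{l:time}).

\begin{THEOREM}\label{t:main}\leavevmode
\begin{itemize}
\item[\textnormal{I.}] Assume \textnormal{(A1)--(A3)}. There is a nonzero linear functional $\Lambda$, determined by $(\phi,\rho^0,v^0)$, such that the following holds whenever $\Lambda(w^0)\ne0$. There is a planar sticky solution on an interval $[0,T_1)$ with $T_1>T_*$. For every $t_0\in(T_*,T_1)$ and every $y_0\in\T$ there is another sticky solution, with the same data, that tears at $(y_0,t_0)$.
\item[\textnormal{II.}] Assume \textnormal{(B1)--(B3)}. There is $T_1>T_*$ with the following properties.
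\begin{itemize}
\item[\textnormal{(i)}] For $\phi\equiv0$ there is a sticky solution on $[0,T_1)$ whose singular part, for $t>T_*$, is a sheet on a segment $I(t)$. For every $t_0\in(T_*,T_1)$ and every finite subset of the interior of $I(t_0)$, another sticky solution tears at exactly these points at time $t_0$.
\item[\textnormal{(ii)}] If $\phi$ is constant and $T_*<1/\kappa<T_1$, then for every $k\ge0$ there is a global sticky solution whose limiting profile has exactly $2k$ atoms.
\end{itemize}
\item[\textnormal{III.}] One-dimensional entropy solutions can be unstable in the plane.
\begin{itemize}
\item[\textnormal{(i)}] Let $\phi\equiv0$. There are smooth functions $\rho^0>0$, $v^0$, $w^0$ on $\T$, numbers $\varepsilon_n\to0$, and sticky solutions on $\T^2$ with data $(\rho^0,(v^0,\varepsilon_nw^0))$ and a common lifespan, whose $x$-marginal is independent of $n$ and differs from the one-dimensional entropy solution with data $(\rho^0,v^0)$.
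\item[\textnormal{(ii)}] Let $\phi\ge0$ be constant and let $k\ge1$. There are $\rho^0,v^0\in C_c^\infty(\R)$ and smooth functions $w_n^0\to0$ in $C^k(\R\times\T)$ with the following property. For \emph{every} choice of sticky solutions $\rho_n$ with data $(\rho^0,(v^0,w^0_n))$ and every sufficiently large $t$, no subsequence of $\rho_n(t)$ converges weakly to the one-dimensional entropy solution. If $\phi>0$, the same is true of the limiting profiles.
\end{itemize}
\end{itemize}
\end{THEOREM}

\begin{REMARK}\label{r:example}
For any protocol satisfying (A1), part I applies to
\[
\rho^0=1,\qquad u^0=(-A\sin x,\ \varepsilon\cos x),
\]
with $A$ large and \emph{any} $\varepsilon\ne0$. These data therefore have a continuum of piecewise analytic sticky solutions. Admissible protocols include $\phi\equiv0$ and the Cucker--Smale protocols $(1+r^2)^{-\beta}$, with $r$ the chordal distance on the torus. Adding variables on which the solutions do not depend gives the same conclusion in every higher dimension.
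\end{REMARK}

\begin{REMARK}
The symmetry is what keeps the atoms on the sheet, and we do not know whether uniqueness fails for generic data without symmetry. For a flock in a half-plane bounded by a frictionless inelastic wall, symmetry is no restriction. Parts I and II leave room for a further criterion that singles out the untorn solution. Part III(ii) shows that no criterion can preserve the stability of the one-dimensional theory.
\end{REMARK}

\subsection{Outline of the paper}
Section~\ref{s:prelim} collects basic properties of sticky solutions and the equations for sheets and atoms. In Section~\ref{s:tear} we construct a tear in a given analytic background. Sections~\ref{s:I}, \ref{s:II} and \ref{s:III} contain the proofs of parts I, II and III, respectively.

\section{Preliminaries}\label{s:prelim}

\subsection{Basic properties of sticky solutions}
By (S1), $Z(t)$ is a function of $Z(s)$ when $s<t$. The tower property and (S2) therefore give
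\begin{equation}\label{e:tower}
\dot Z(t)=\E\Big[\dot Z(s)+\int_s^tF\ \Big|\ Z(t)\Big]\qquad\text{for a.e. } s<t.
\end{equation}

\begin{LEMMA}\label{l:entropy}
Every sticky solution solves \eqref{e:EA} in distributions. Moreover, for every convex $\eta\in C^1(\R^2)$,
\[
\p_t(\rho\,\eta(u))+\nabla\cdot(\rho u\,\eta(u))\le\rho\,\nabla\eta(u)\cdot(b-au).
\]
\end{LEMMA}

\begin{proof}
Let $\chi\ge0$ be a test function. By \eqref{e:tower} and Jensen's inequality,
\[
\iint\chi(Z(t),t)\,\eta(\dot Z(t))\dd\rho^0\dd t\le\iint\chi(Z(t+h),t+h)\,\eta\Big(\dot Z(t)+\int_t^{t+h}F\Big)\dd\rho^0\dd t .
\]
Subtract the left side, divide by $h$, and let $h\downarrow0$. This proves the inequality, and affine $\eta$ give \eqref{e:EA}.
\end{proof}

A constant protocol can be removed by a standard change of time.

\begin{LEMMA}\label{l:time}
Let $\phi>0$ be constant and put $\vartheta(t)=(1-e^{-\kappa t})/\kappa$. The sticky solutions are exactly the maps
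\[
Z(t)=\widetilde Z(\vartheta(t))+(t-\vartheta(t))\bar u,
\]
where $\widetilde Z$ is a sticky solution for $\phi\equiv0$ with the same data. In particular, $\rho_\infty$ is the translate of $\widetilde\rho(1/\kappa)$ by $-\bar u/\kappa$.
\end{LEMMA}

\begin{proof}
The mean velocity is conserved, so $F=\kappa(\bar u-\dot Z)$. For fixed $t$, put $G(s)=\E[\dot Z(s)-\bar u\mid Z(t)]$. Then (S2) gives $G(s)=\E[u^0-\bar u\mid Z(t)]-\kappa\int_0^sG$ for $s\le t$, and hence
\[
\dot Z(t)-\bar u=e^{-\kappa t}\,\E[u^0-\bar u\mid Z(t)].
\]
Conversely, this formula and (S1) imply (S2), by the tower property. The formula is precisely (S2) for $\widetilde Z$.
\end{proof}

\subsection{Dynamics on the mirror}
Suppose a symmetric gas flows into the mirror. Mass lands at the rate $\sigma$ per unit length and with tangential velocity $W$, where
\[
\sigma=-2\rho v|_{x=0+},\qquad W=w|_{x=0+}.
\]
The normal momenta arriving from the two sides cancel. The first component of $b$ vanishes on the mirror, and in equations posed there we write $b$ for its second component. A sheet with density $\mu(y,t)$ and tangential velocity $U(y,t)$ obeys
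\begin{equation}\label{e:sheet}
\mu_t+(\mu U)_y=\sigma,\qquad U_t+UU_y=-g+b-aU,\qquad g:=\frac{\sigma(U-W)}{\mu}.
\end{equation}
If $Y(s,t)$ are the paths of its particles, $V=Y_t$, and $m=\mu Y_s$, then these equations become
\begin{equation}\label{e:lag}
m_t=\sigma Y_s,\qquad (mV)_t=\sigma WY_s+m(b-aV).
\end{equation}
Consider finally an atom of mass $M$ and velocity $V$. If it absorbs sheet particles from its two sides at rates $j_\pm\ge0$ and with velocities $U_\pm$, then
\begin{equation}\label{e:atom}
M'=j_++j_-,\qquad MV'=\sum_\pm j_\pm(U_\pm-V)+M(b-aV).
\end{equation}

\begin{LEMMA}\label{l:assemble}
Consider a symmetric evolution with bounded velocities that starts from $(\rho^0,u^0)$. Suppose it consists of a gas solving \eqref{e:EA} classically off the mirror, finitely many sheets obeying \eqref{e:lag}, and finitely many atoms obeying \eqref{e:atom}, where $a$ and $b$ are generated by the whole configuration. Suppose also that
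\begin{itemize}
\item the sheets and atoms are disjoint at each time;
\item almost all gas that reaches the mirror lands on a sheet;
\item sheet particles and atoms are created with zero mass, and sheet particles disappear only by entering an atom.
\end{itemize}
Then the evolution is a sticky solution.
\end{LEMMA}

\begin{proof}
Let each label follow its gas particle, then the sheet particle on which it lands, and then the atom, if any, that absorbs this particle. Distinct particles and atoms occupy distinct points, and no transfer is ever reversed. This gives (S1).

Fix an interval of sheet particles, and integrate $1$ and $u^0+\int_0^tF$ over the labels it carries at time $t$. The normal component of the second integral vanishes by symmetry. The two remaining quantities start from zero, and their time derivatives are the integrals in $s$ of the right sides of \eqref{e:lag}. They therefore equal $\int m\dd s$ and $\int mV\dd s$. The same argument applies to an atom, using \eqref{e:atom}. This proves (S2) on the mirror. Off the mirror, (S2) is the equation of the characteristics.
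\end{proof}

\subsection{Fixed points in sets of holomorphic functions}\label{ss:fixed}
System \eqref{e:lag} loses a derivative. We handle this with Cauchy estimates weighted by the distance to the boundary, as in Walter's proof of the Cauchy--Kovalevskaya theorem \cite{W}. One time integration of such an estimate produces a logarithm, and a second one removes it: for $0<h<d$,
\begin{equation}\label{e:log}
\int_0^h\frac{\dd r}{d-r}=\log\frac d{d-h},\qquad \frac1h\int_0^h\log\frac d{d-r}\dd r\le1 .
\end{equation}

All holomorphic functions below are real for real arguments and carry the topology of locally uniform convergence. A closed ball of such functions in the supremum norm is convex, and it is compact by Montel's theorem. A continuous map of a product of such balls into itself has a fixed point, by the Schauder--Tychonoff theorem. Our maps are built from differentiation, composition, integration along segments, solution of Lipschitz ODEs, and solution of equations with a unique simple root. They are continuous by the dominated convergence theorem, Gr\"onwall's inequality and Vitali's theorem. So in each case it remains to verify that the ball is preserved.

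\section{Tearing an analytic sheet}\label{s:tear}

We place the tear at $(y_0,t_0)=(0,0)$. Fix constants $\sigma_0,\mu_0>0$ and $U_0\ne W_0$. After reflecting $y$ if necessary, we have
\[
c:=U_0-W_0>0,\qquad g_0:=\sigma_0c/\mu_0>0.
\]
Time will range over the complex disc
\[
D=\{|t-T/2|<T/2\}=\{\re(1/t)>1/T\}.
\]
This disc has the origin on its boundary. We choose it because the rear atom feels the front atom with a delay of order $t^2$, and such a delay maps $D$ into itself.

A \emph{background} is a collection $(\sigma,W,\mu,U,a,b)$ of holomorphic functions on $\{|y|<r\}\times D$, each bounded by $B$, such that
\begin{equation}\label{e:H}
|\sigma-\sigma_0|+|W-W_0|+|\mu-\mu_0|+|U-U_0|\le B(T+|y|).
\end{equation}
Constants in this section depend only on $\sigma_0,\mu_0,U_0,W_0,B,r$.

\subsection{The equations for the atoms}
We look for atoms at $y_2(t)<y_1(t)$, with masses $M_i$ and velocities
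\begin{equation}\label{e:Vi}
V_1=U(y_1,t)+\omega_1,\qquad V_2=U(y_2,t)-\omega_2,\qquad \omega_1,\omega_2>0 .
\end{equation}
Outside $[y_2,y_1]$ we keep the sheet $(\mu,U)$, which the atoms absorb at the rates $\mu\omega_i$. Between the atoms lies an \emph{inner sheet}. Its particle with index $s$ is created with zero mass at the point $y_1(s)$ at time $s$. The inner sheet enters the atom $y_2$ at some rate $J$ and with some velocity $V_*$.

Put $\ell=y_1-y_2$. If $(\mu,U)$ solves \eqref{e:sheet} and $y_1'=V_1$, then \eqref{e:atom} and $y_2'=V_2$ are equivalent to
\begin{equation}\label{e:ode}
\begin{aligned}
M_1'&=\mu\omega_1,&\omega_1'&=g-\frac{\mu\omega_1^2}{M_1}-(a+U_y)\omega_1,\\
M_2'&=\mu\omega_2+J,\quad&\omega_2'&=-g-\frac{\mu\omega_2^2}{M_2}+\frac{J(V_2-V_*)}{M_2}-(a+U_y)\omega_2,\\
&&\ell'&=\omega_1+\omega_2+U(y_1,t)-U(y_2,t).
\end{aligned}
\end{equation}
The coefficients are evaluated at $y_1$ in the first line and at $y_2$ in the second. We solve this system in the form
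\begin{equation}\label{e:ansatz}
\omega_i=\frac{g_0t}3(1+p_i),\qquad M_i=\frac{\mu_0g_0t^2}6(1+q_i),\qquad\ell=\frac{g_0t^2}3(1+\lambda),
\end{equation}
with $\xi=(p_1,q_1,p_2,q_2,\lambda)$ small.

\subsection{Construction of the tear}
Define
\[
d(s)=T/2-|s-T/2|,\qquad\delta(s,t)=d(s)-\tfrac14|t-s|,\qquad \mathcal G=\{(s,t):t\in D,\ \delta(s,t)>0\}.
\]
Let $\cK$ be the set of pairs $(\xi,V)$, holomorphic on $D$ and on $\mathcal G$ respectively, with
\[
|\xi|\le T^{1/2},\qquad|V-W_0|\le T^{3/4}.
\]
The function $V$ will be the velocity of the inner sheet. We state the result in terms of a map on $\cK$, because in Section~\ref{s:I} the background is itself an unknown.

\begin{PROP}\label{p:tear}
For $T$ sufficiently small, each background defines a map $\Psi:\cK\to\cK$, jointly continuous in its argument and the background, with the following property. If $(\mu,U)$ solves \eqref{e:sheet}, then every fixed point of $\Psi$ yields, for $0<t<T$, two atoms of the form \eqref{e:Vi}, \eqref{e:ansatz} obeying \eqref{e:atom}, and an inner sheet that fills $(y_2,y_1)$ and obeys \eqref{e:lag}.
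\end{PROP}

\begin{proof}
\textbf{Step 1: The atoms.} Given $(\xi,V)\in\cK$, define $\omega_i,M_i,\ell$ by \eqref{e:ansatz}. Solve $y_1'=U(y_1,t)+\omega_1$ with $y_1(0)=0$ by Picard iteration, integrating along segments from $0$. Put $y_2=y_1-\ell$, and define $V_i$ by \eqref{e:Vi}. These functions are holomorphic on $D$, with $y_i=O(T)$ and $V_i=U_0+O(T)$.

\textbf{Step 2: The inner sheet.} If $(s,t)\in\mathcal G$, then $(s,t')\in\mathcal G$ for all $t'$ on the segment $[s,t]$. We may therefore define
\[
Y(s,t)=y_1(s)+\int_s^tV(s,t')\dd t'.
\]
Then $Y=O(T)$ and
\[
Y_s(s,t)=V_1(s)-V(s,s)+\int_s^tV_s(s,t')\dd t'.
\]
The function $\delta$ is $\frac54$-Lipschitz in $s$, so Cauchy's estimate gives $|V_s|\le CT^{3/4}/\delta$. By the first part of \eqref{e:log},
\begin{equation}\label{e:Ys}
|Y_s(s,t)-c|\le CT^{3/4}\Big(1+\log\frac{d(s)}{\delta(s,t)}\Big).
\end{equation}
By the second part, the mean of $|Y_s(s,\cdot)-c|$ over $[s,t]$ is $O(T^{3/4})$. Evaluating the background at $(Y(s,t'),t')$, we obtain
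\begin{equation}\label{e:m}
m(s,t):=\int_s^t\sigma Y_s\dd t'=\sigma_0c\,(t-s)\big(1+O(T^{3/4})\big).
\end{equation}
Set
\begin{equation}\label{e:Vnew}
V^\new(s,t)=W_0+\frac1{m(s,t)}\int_s^t\big[\sigma Y_s(W-W_0)+m(b-aV)\big]\dd t'.
\end{equation}
By \eqref{e:H} and \eqref{e:m}, the integral is $O(T|t-s|)$. Hence the singularity at $t=s$ is removable, and $V^\new=W_0+O(T)$ on $\mathcal G$.

\textbf{Step 3: The flux into the rear atom.} Put $\gamma=g_0/(3c)$. For $t\in D$ consider the disc
\[
\Delta_t=\{s:|t-s-\gamma t^2|\le\gamma|t|^2/5\}.
\]
For $s\in\Delta_t$ we have $s=t(1+O(T))$, and so
\[
\re\frac1s-\frac1T>\re\frac{t-s}{st}\ge\frac{3\gamma}4 .
\]
In particular $s\in D$. It follows that
\[
d(s)\ge\frac{T^2/4-|s-T/2|^2}{T}=|s|^2\Big(\re\frac1s-\frac1T\Big)\ge\frac{3\gamma}4|s|^2\ge\frac12|t-s|.
\]
Since $d$ is concave, the inequality $d(s)\ge\frac12|t-s|$ extends to the convex hull of $\Delta_t\cup\{t\}$. On that set $\delta(s,t)\ge d(s)/2$, and \eqref{e:Ys} gives $Y_s=c+O(T^{3/4})$. As $Y(t,t)=y_1(t)$, we find for $s\in\Delta_t$ that
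\[
y_2(t)-Y(s,t)=-\ell+c\,(t-s)\big(1+O(T^{3/4})\big)=c\,(t-s-\gamma t^2)+O(T^{1/2}|t|^2).
\]
By Rouch\'e's theorem, the equation $Y(s,t)=y_2(t)$ has exactly one root $s_*(t)$ in $\Delta_t$. It is simple, holomorphic in $t$, and real for real $t$. Moreover, $t-s_*=(\ell/c)(1+O(T^{3/4}))$. Define
\[
V_*=V(s_*,t),\qquad J=\frac{m(s_*,t)}{Y_s(s_*,t)}\,(V_2-V_*).
\]
Since $V_2-V_*=c+O(T^{3/4})$, estimate \eqref{e:m} yields
\begin{equation}\label{e:J}
J=O(|t|^2),\qquad J(V_2-V_*)=\mu_0g_0\,\ell\,\big(1+O(T^{3/4})\big).
\end{equation}

\textbf{Step 4: The singular ODE.} Insert \eqref{e:ansatz} into \eqref{e:ode}, and use \eqref{e:H} and \eqref{e:J}. Up to holomorphic errors of size $O(T^{3/4})$, the system reads
\begin{align*}
tp_1'&=2-p_1-\frac{2(1+p_1)^2}{1+q_1},& tq_i'&=2(p_i-q_i),\\
tp_2'&=-4-p_2-\frac{2(1+p_2)^2}{1+q_2}+\frac{6(1+\lambda)}{1+q_2},& t\lambda'&=p_1+p_2-2\lambda .
\end{align*}
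The right sides vanish at $\xi=0$. Thus \eqref{e:ode} has the form $t\xi'+Q\xi=\mathcal R$, where
\[
Q=\begin{pmatrix}5&-2&0&0&0\\-2&2&0&0&0\\0&0&5&4&-6\\0&0&-2&2&0\\-1&0&-1&0&2\end{pmatrix},\qquad|\mathcal R|\le C(T^{3/4}+|\xi|^2)\le CT^{3/4}.
\]
The matrix $Q$ is block triangular. Its first block has eigenvalues $1,6$, and its second has eigenvalues $2,3,4$. Hence $\|\theta^Q\|\le C\theta$ for $0<\theta\le1$. The function
\[
\xi^\new(t)=\int_0^1\theta^Q\,\mathcal R(\theta t)\,\frac{\dd\theta}\theta
\]
is holomorphic on $D$, solves $t(\xi^\new)'+Q\xi^\new=\mathcal R$, and is $O(T^{3/4})$. For small $T$, the map $\Psi(\xi,V)=(\xi^\new,V^\new)$ therefore preserves $\cK$. It is continuous by Section~\ref{ss:fixed}.

\textbf{Step 5: Real times.} At a fixed point, \eqref{e:m} and \eqref{e:Vnew} give \eqref{e:lag}, and \eqref{e:ode} holds. Let $0<t<T$. Then $\omega_i$, $M_i$ and $\ell$ are positive. On $s_*(t)\le s<t$ we have $Y_s>0$ and $m>0$, so the inner sheet fills $(y_2,y_1)$ and its particles do not cross. Its density vanishes at $y_1$, so it exchanges no mass with the front atom. Differentiating $Y(s_*(t),t)=y_2(t)$ gives $s_*'=(V_2-V_*)/Y_s>0$. The inner sheet thus enters the rear atom at the rate $ms_*'=J>0$, as required.
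\end{proof}

When $\phi\equiv0$, the gas does not feel what happens on the mirror. Applying the Schauder--Tychonoff theorem to $\Psi$, and then Lemma~\ref{l:assemble}, gives the following.

\begin{COROL}\label{c:tear}
Let $\phi\equiv0$, and consider a solution as in Lemma~\ref{l:assemble}. Suppose that $\sigma,W,\mu,U$ are analytic near $(y_0,t_0)$, with $\sigma,\mu>0$ and $U\ne W$ there. Then there is a sticky solution that tears at $(y_0,t_0)$. Its density and velocity agree with the given ones outside the segment joining the two atoms. The lifespan $T$ of the tear is locally uniform in $(y_0,t_0)$.
\end{COROL}

\section{Analytic communication: non-uniqueness for planar data}\label{s:I}

In this section we assume (A1)--(A3) and prove part I of Theorem~\ref{t:main}.

\subsection{The planar solution}
We use the first order form of the one-dimensional dynamics, as in \cite{LT1}. Put
\[
\Phi(x)=\int_0^x\bar\phi,\qquad\psi^0(\alpha)=v^0(\alpha)+\int_{-\pi}^\pi\Phi(\alpha-\alpha')\rho^0(\alpha')\dd\alpha'.
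\]
For an odd continuous function $X$ on $[-\pi,\pi]$, let $X^\flat(\alpha)=X(\alpha)$ if $\alpha X(\alpha)>0$, and let $X^\flat(\alpha)=0$ otherwise. The equation
\begin{equation}\label{e:X}
\dot X(\alpha)=\psi^0(\alpha)-\int_{-\pi}^\pi\Phi\big(X(\alpha)-X^\flat(\alpha')\big)\rho^0(\alpha')\dd\alpha',\qquad X(\alpha,0)=\alpha,
\end{equation}
is Lipschitz in the supremum norm, so it has a unique global solution. By symmetry, $X(\pi,t)=\pi$. Once $X^\flat$ is known, \eqref{e:X} is a scalar ODE that depends analytically on $\alpha$. Hence $X$ and $\dot X$ are analytic in $\alpha$, and all their $\alpha$-derivatives are continuous in $t$. Differentiating in time gives $\ddot X=b_1(X,t)-a(X,t)\dot X$, with $a$ and $b_1$ generated by $X^\flat$. For $t\le T_*$, the function $X=X^\flat$ is the classical flow of (A3).

For the transverse velocity, let $\widetilde w$ solve the linear equation
\[
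\p_t\widetilde w(\alpha)=\int_{-\pi}^\pi\bar\phi\big(X^\flat(\alpha)-X^\flat(\alpha')\big)\big(\widetilde w(\alpha')-\widetilde w(\alpha)\big)\rho^0(\alpha')\dd\alpha'=b_2(X^\flat,t)-a(X^\flat,t)\widetilde w,
\]
with $\widetilde w(\cdot,0)=w^0$. Let $\widehat w$ solve $\p_t\widehat w=b_2(X,t)-a(X,t)\widehat w$ with the same initial value. It is even and analytic in $\alpha$. We define
\[
\Lambda(w^0)=\widehat w_{\alpha\alpha}(0,T_*).
\]
Differentiating the equation for $\widehat w$ twice at $\alpha=0$ gives
\[
\Lambda(w^0)=e^{-\int_0^{T_*}a(0,t)\dd t}\,(w^0)''(0)+O(\|w^0\|_\infty).
\]
Taking $w^0=\cos jx$ with $j$ large shows that $\Lambda\ne0$.

\begin{LEMMA}\label{l:planar}
Suppose $\Lambda(w^0)\ne0$. For some $T_1>T_*$ there is a planar sticky solution on $[0,T_1)$ with the following structure at each time $t\in(T_*,T_1)$. The gas is analytic on the closed interval $0\le x\le2\pi$, and a sheet covers the mirror, with $\sigma,\mu>0$ and $U\ne W$.
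\end{LEMMA}

\begin{proof}
We have $\dot X_\alpha=(\psi^0)'-aX_\alpha$. Since $X_\alpha(0,t)$ goes from $1$ to $0$, it follows that $\dot X_\alpha(0,T_*)=(\psi^0)'(0)<0$. Write $X=\alpha G$ with $G$ even in $\alpha$. At $(0,T_*)$ we then have $G=0$, $G_t<0$ and $G_{\alpha\alpha}>0$. So for $t$ slightly larger than $T_*$, the function $X(\cdot,t)$ has exactly one zero $\alpha(t)$ in $(0,\pi]$. It satisfies
\[
\alpha(t)^2\asymp t-T_*,\qquad\alpha'(t)>0,\qquad X_\alpha>0\ \text{ on }[\alpha(t),\pi].
\]
Let the labels with $|\alpha|>\alpha(t)$ form the gas, with velocity $(\dot X,\widetilde w)$. Let the remaining labels form the sheet, with
\[
\mu=\int_{-\alpha(t)}^{\alpha(t)}\rho^0\dd\alpha,\qquad\mu U=\int_{-\alpha(t)}^{\alpha(t)}\rho^0\widetilde w\dd\alpha .
\]
Replacing $\widetilde w$ by its mean on the sheet does not change $b_2$. Thus \eqref{e:sheet} holds with $\sigma=2\rho^0(\alpha(t))\alpha'(t)>0$, and Lemma~\ref{l:assemble} applies.

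For $|\alpha|\le\alpha(t)$ we have $|X|\le C\alpha(t)^3$ throughout the time interval $[T_*,t]$. Hence $\widetilde w-\widehat w=o(\alpha(t)^2)$ for these labels. Expanding $\widehat w$ to second order, we get
\[
W-U=\Big(\frac12-\frac16\Big)\Lambda(w^0)\,\alpha(t)^2+o(\alpha(t)^2).
\]
This is nonzero if $T_1$ is close enough to $T_*$.
\end{proof}

For the data in Remark~\ref{r:example}, we have $X=\alpha-At\sin\alpha+O(1/A)$ and $\widehat w=\varepsilon(\cos\alpha+O(1/A))$ in $C^3$, uniformly for $At\le2$. Since $X_\alpha$ is even, (A3) holds for large $A$, and $\Lambda(w^0)=-\varepsilon(1+O(1/A))\ne0$.

\subsection{The torn solution}
A tear changes $a$ and $b$ everywhere, and so it perturbs both the gas and the outer sheet. We solve for all of these objects at once.

\begin{proof}[Proof of Theorem~\ref{t:main}, part I]
Translate so that $(y_0,t_0)=(0,0)$. Let $\sigma_0,W_0,\mu_0,U_0$ be the values given by Lemma~\ref{l:planar} at this time, and let $u_{\max}$ bound the speed at this time. Choose $R>0$ so that $\phi$ is holomorphic and bounded, say by $\phi_{\max}$, for $|\im x|,|\im y|<2R$. Put
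\[
B_0=\phi_{\max}\Big(1+\int\rho^0\Big)(2+u_{\max}).
\]
Let $\cK_1$ be the set of periodic holomorphic fields $(a,b)$ on $\{|\im x|,|\im y|<R\}\times D$ such that $|a|,|b|\le B_0$, the functions $a,b_2$ are even in $x$, and $b_1$ is odd in $x$. Fix $(a,b)\in\cK_1$. The constants below may depend on $B_0$, but not on $T$.

\textbf{Step 1: The gas.} The gas at time zero extends holomorphically to a complex neighborhood of $[0,2\pi]\times\T$. Starting from this neighborhood, solve $\ddot Z=b(Z,t)-a(Z,t)\dot Z$ for $t\in D$. Positions and velocities change by $O(T)$. On a smaller neighborhood their derivatives also change by $O(T)$, by Cauchy's estimate, and so the flow is invertible. We obtain $(\rho,u)$, holomorphic on a fixed neighborhood of $[0,2\pi]\times\T$ and within $O(T)$ of the values at time zero. This pair solves the two equations of \eqref{e:EA} with the given fields, and it is symmetric under $x\mapsto2\pi-x$. Its traces at $x=0$ give $\sigma=\sigma_0+O(T)$ and $W=W_0+O(T)$ on a strip $|\im y|<r$, with $r$ independent of $T$.

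\textbf{Step 2: The outer sheet.} Let $\cK_2$ be the set of functions $V^o(s,t)$ that are $2\pi$-periodic in $s$, holomorphic for $t\in D$ and $|\im s|+|t|<r/2$, and satisfy $|V^o-U_0|\le T^{1/2}$. Given $V^o\in\cK_2$, set
\begin{gather*}
Y^o=s+\int_0^tV^o\dd t',\qquad m^o=\mu_0+\int_0^t\sigma Y^o_s\dd t',\\
V^{o,\new}=U_0+\frac1{m^o}\int_0^t\big[\sigma Y_s^o(W-U_0)+m^o(b-aV^o)\big]\dd t',
\end{gather*}
with coefficients evaluated at $(Y^o,t')$. By Cauchy's estimate and \eqref{e:log}, the mean of $|Y^o_s-1|$ over $[0,t]$ is at most $T^{1/2}$. Hence $m^o=\mu_0+O(|t|)$ and $V^{o,\new}=U_0+O(|t|)$. In particular $V^{o,\new}\in\cK_2$.

For $|\im s|<r/4$, both $Y^o-s$ and $Y^o_s-1$ are $O(T)$. We can therefore define $\mu$ and $U$ on $|\im y|<r/8$ by
\[
\mu(Y^o,t)=m^o/Y^o_s,\qquad U(Y^o,t)=V^{o,\new}.
\]
Then $(\sigma,W,\mu,U,a,b)$ is a background in the sense of Section~\ref{s:tear}, with constants independent of $T$.

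\textbf{Step 3: The tear and the new fields.} Given $(\xi,V)\in\cK$, form $\Psi(\xi,V)$ with this background. Let $y_i,M_i,V_i,Y,m,s_*$ be as in the proof of Proposition~\ref{p:tear}. With $e_2=(0,1)$, and integrating along straight segments, define
\begin{align*}
(a,b)^\new(z,t)={}&\int_{[0,2\pi]^2}\phi(z-z')\,\rho\,(1,u)\dd z'+\int_{y_1}^{y_2+2\pi}\phi(x,y-y')\,\mu\,(1,Ue_2)\dd y'\\
&+\int_{s_*}^t\phi(x,y-Y)\,m\,(1,Ve_2)\dd s+\sum_{i=1,2}\phi(x,y-y_i)\,M_i\,(1,V_ie_2).
\end{align*}
All source points have imaginary part $O(T)$. The new fields are therefore holomorphic on the required set, and they have the required parity. The complex mass distribution in this formula has total variation $\int\rho^0+O(T)$, and all velocities have modulus at most $u_{\max}+1$. Hence $(a,b)^\new\in\cK_1$ for small $T$.

\textbf{Step 4: Conclusion.} We have defined a continuous map of the compact convex set $\cK_1\times\cK_2\times\cK$ into itself. Take a fixed point and restrict it to real arguments. By Step 2, the pair $(\mu,U)$ solves \eqref{e:sheet}, so Proposition~\ref{p:tear} provides the atoms and the inner sheet.

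We keep the gas on $0<x<2\pi$ and the outer sheet on $y_1<y<y_2+2\pi$. Particles leave each of these regions at both ends and never enter, so the discarded extensions have no influence on them. By Step 3, $a$ and $b$ are the fields generated by the configuration we keep. Joining it to the planar solution for earlier times and applying Lemma~\ref{l:assemble} completes the proof.
\end{proof}

\section{Constant communication: compact flocks and their limiting profiles}\label{s:II}

We now assume (B1)--(B3) and prove part II. The existence of an analytic singular curve after a generic blowup is due to \cite{BCH2}. In the symmetric case there is a short construction, which we include because we also need to know that $U\ne W$.

\begin{LEMMA}\label{l:pancake}
Let $\phi\equiv0$. For some $T_1>T_*$ there is a solution on $[0,T_1)$ as in Lemma~\ref{l:assemble}, without atoms, whose sheet occupies a segment $I(t)$ for $t>T_*$. At interior points of $I(t)$, the functions $\sigma,W,\mu,U$ are analytic, with $\sigma,\mu>0$ and $U\ne W$.
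\end{LEMMA}

\begin{proof}
\textbf{Step 1: The gas.} Write $w=w^0$. A label $(x,y)$ near the origin, with $x\ne0$, lands on the mirror at time $\tau(x,y)$ and at height $\zeta=y+\tau w$. Both functions are analytic and even in $x$.

By (B2) and compactness, if $T_1$ is close to $T_*$, then any two labels whose free trajectories meet before $T_1$ are close to the origin. This applies in particular to a label that lands, since it meets its mirror image. Near the origin we may use $(x,y+tw)$ as coordinates. When the second coordinate is fixed, $\tau$ is an increasing function of $x^2$. The first component of the free flow is $x(1-t/\tau)$, and it is therefore strictly increasing in $x$ on the set where $\tau>t$, with positive derivative. So the labels that have not yet landed form a classical gas.

\textbf{Step 2: The sheet.} Suppose that the sheet particle with index $\beta$ successively collects the labels $(\pm x,\Gamma(x,\beta))$, $x>0$, where $\Gamma(0,\beta)=\beta$. Conservation of momentum determines its velocity $U(x,\beta)$. It is in the right place to collect these labels if $\mathrm d\zeta=U\,\mathrm d\tau$ along the curve $\Gamma(\cdot,\beta)$. These two conditions read
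\begin{equation}\label{e:Gamma}
U=\frac{\int_0^x\rho^0w\,\Gamma_\beta\dd x'}{\int_0^x\rho^0\,\Gamma_\beta\dd x'},\qquad
\Gamma_x=-\frac{\tau w_x+\tau_x(w-U)}{1+\tau w_y+\tau_y(w-U)},
\end{equation}
with the data evaluated along the curve.

Let $U$ be holomorphic on $|x|+|\beta|<r$ and even in $x$, with $|U-w(0)|\le r^{1/2}$. For small $r$, the second equation has a solution $\Gamma$ on the same set. It is even in $x$, and $\Gamma_x=O(r)$. By Cauchy's estimate and \eqref{e:log}, the mean of $|\Gamma_\beta-1|$ over $[0,x]$ is $O(r)$. The quotient in the first equation is therefore holomorphic, even in $x$, and equal to $w(0)+O(r)$. Section~\ref{ss:fixed} now gives a solution of \eqref{e:Gamma}.

All of these functions are analytic in $(x^2,\beta)$. The map $(x^2,\beta)\mapsto(\tau,\zeta)$ has Jacobian $\frac12\tau_{xx}(1+T_*w_y)>0$ at the origin. Hence, for $T_1$ close to $T_*$, the sheet particles do not cross, and those with $\tau(0,\beta)\le t$ fill a segment $I(t)$. In its interior we have $x>0$, and there $\sigma,W,\mu,U$ are analytic, with $\sigma,\mu>0$. Equations \eqref{e:lag} hold by construction.

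\textbf{Step 3: The relative velocity.} The function $W-U=w(x,\Gamma)-U$ vanishes at $x=0$, so it equals $x^2$ times an analytic function. We compute this function at the origin. For $\beta=0$, with all coefficients evaluated at the origin, \eqref{e:Gamma} gives
\[
\Gamma=-\frac{T_*w_{xx}\,x^2}{2(1+T_*w_y)}+O(x^4),\qquad w(x,\Gamma)=w(0)+\frac{w_{xx}\,x^2}{2(1+T_*w_y)}+O(x^4).
\]
Averaging in $x$, we find
\[
W-U=\frac{w_{xx}\,x^2}{3(1+T_*w_y)}+O(x^4).
\]
By (B3), $W\ne U$ in the interior of $I(t)$, after decreasing $T_1$ if necessary.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}, part II]
Corollary~\ref{c:tear} applies at every interior point of $I(t_0)$. Tears at finitely many distinct points remain disjoint for a short time, which proves (i).

For (ii), choose $k$ interior points of $I(1/\kappa)$. The lifespan of a tear is locally uniform. So if $t_0<1/\kappa$ is close enough to $1/\kappa$, the tears started at these points at time $t_0$ exist and are disjoint up to time $1/\kappa$. Lemma~\ref{l:time} converts the result into a global solution whose limiting profile has $2k$ atoms.
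\end{proof}

\section{Transverse instability of one-dimensional solutions}\label{s:III}

Both statements of part III rest on the same observation. An atom has no width, so it passes through gas and sheets that would carry a one-dimensional cluster along.

We recall from \cite{NS} a description of the one-dimensional entropy solution for $\phi\equiv0$. As a function of the mass variable, its position is the $L^2$ projection of the free flight onto the cone of nondecreasing functions. This solution is sticky, and the velocity of each cluster is the mean of the initial velocities of its members.

\subsection{Data without vacuum}

\begin{proof}[Proof of Theorem~\ref{t:main}, part III(i)]
Take $v^0=-\sin x$ and $\rho^0=1+h$, where $h\ge0$ is smooth and is positive exactly on $(-2,-1)$. Let $w^0\ge0$ be smooth, even, nonzero, and supported in $|x|\le\frac12$. The label $\alpha$ reaches the mirror at time $\alpha/\sin\alpha$; let $\alpha(t)$ be the positive inverse of this function. Put $t_1=1/\sin1$. Until time $t_1$, the extra mass $h$ does not reach the mirror and has no effect on it.

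\textbf{Step 1: Turning the sheet into atoms.} Consider the planar solution with $h=0$, for $y\in\R$. Near $t_1$ it has
\[
\mu=2\alpha(t),\qquad\sigma=\mu'>0,\qquad W=0,\qquad U=\frac1\mu\int w^0>0.
\]
By Corollary~\ref{c:tear}, a tear started at a time $t_0<t_1$ close to $t_1$ exists beyond $t_1$. Its inner sheet is at rest, by \eqref{e:Vnew}. Its length is increasing, because $\ell'=\omega_1+\omega_2$. Let $L$ be its length at time $t_1$.

Start a copy of this tear at every point of $L\mathbb Z$. The copies are disjoint before time $t_1$. At time $t_1$ the original sheet is used up, and each front atom merges with the rear atom of the next tear. The mirror then carries one atom per period, together with a sheet at rest of some density $\nu(y)$.

\textbf{Step 2: Later times.} After $t_1$, let the atoms move freely along the mirror. All other mass has $w=0$. On each line $y=\text{const}$, we evolve it by the one-dimensional solution on $[-\pi,\pi]$ that starts from the gas, including $h$, and a mass $\nu(y)$ at rest at $x=0$. We do so on a short interval $(t_1,t_2)$.

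The free flight equals $f(\alpha)=\alpha-t\sin\alpha$ for $1\le|\alpha|\le\pi$, and it equals $0$ on the mass $\nu(y)$. As a function of the mass variable it is increasing, then nonincreasing, then increasing. Its projection therefore has exactly one cluster. If this cluster were located at $x=0$, it would consist of the mass $\nu(y)$ and the labels $1\le|\alpha|\le\alpha(t)$, and the mean of the free flight over it would vanish. However,
\[
\int_{1\le|\alpha|\le\alpha(t)}f\rho^0\dd\alpha=\int_{-\alpha(t)}^{-1}fh\dd\alpha>0.
\]
So for $t>t_1$ these clusters are off the mirror, and the atoms do not meet them. The gas labels that cross the mirror exactly at an atom form a null set. Thus (S1) and (S2) continue to hold.

\textbf{Step 3: Rescaling.} The one-dimensional entropy solution with data $(\rho^0,v^0)$ corresponds to $\nu=2$ in Step 2. It therefore has no point mass at $x=0$ for $t_1<t<t_2$. The $x$-marginal of our solution does have one. Finally, multiplying $y$ and $w$ by $\varepsilon_n=2\pi/(nL)$ gives a sticky solution on $\T^2$ with data $(\rho^0,(v^0,\varepsilon_nw^0))$, and its $x$-marginal is independent of $n$.
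\end{proof}

Since $\nu=O((t_1-t_0)^2)$, the atoms in this construction can carry all but an arbitrarily small fraction of the mass that the one-dimensional cluster has at time $t_1$.

\subsection{Instability of every selection}
To treat all sticky solutions at once, we replace the continuous inflow by finitely many collisions. Between collisions we can use the following uniqueness statement.

\begin{LEMMA}\label{l:ws}
Let $\phi\equiv0$, let $Z$ be a sticky solution, and put $P=\E[u^0\mid Z(s)]$ and $\bar Z(t)=Z(s)+(t-s)P$. Suppose that $P=G_t(\bar Z(t))$ for $s\le t\le s'$, with $G_t$ uniformly Lipschitz. Then $Z=\bar Z$ on $[s,s']$.
\end{LEMMA}

\begin{proof}
We have $\dot Z(t)=\E[P\mid Z(t)]$, which is the best approximation of $P$ in $L^2(\rho^0)$ by a function of $Z(t)$. Hence
\[
\|\dot Z-P\|_{L^2}\le\|G_t(Z)-G_t(\bar Z)\|_{L^2}\le C\|Z-\bar Z\|_{L^2},
\]
and Gr\"onwall's inequality applies.
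\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}, part III(ii)]
We first take $\phi\equiv0$.

\textbf{Step 1: The data.} Put $N=2k$. Let $\rho^0$ be a sum of layers, each a smooth bump of width $\frac12$ that is even about its center $x_*$. On each layer let $v^0=v_*-(x-x_*)$, with the following parameters.
\begin{center}
\begin{tabular}{|l|c|c|c|}\hline
&center $x_*$&mass per unit length&drift $v_*$\\\hline
central layer&$0$&$1$&$0$\\\hline
pair $j=1,\dots,N$&$\pm(j+1)$&$1/2$ each&$\mp1$\\\hline
last layer&$-(N+2)$&$1$&$1$\\\hline
\end{tabular}
\end{center}
Each layer collapses onto a line at time $1$. Pair $j$ reaches the mirror at time $j+1$, and the last layer does so at time $t_c=N+2$. For $t>t_c$, the one-dimensional entropy solution is a single cluster at $x=(t-t_c)/(N+2)$.

Put $K=\sqrt n$. Let $w^0_n=n^{-1}K^{1/2-N}\sin ny$ on the central layer and $w^0_n=K/n$ on all the others, interpolating with fixed cutoffs in $x$. Then $\|w_n^0\|_{C^k}=O(n^{-1/2})$. From now on we multiply $y$ and $w$ by $n$.

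\textbf{Step 2: Amplification.} Let $(\mu_1,U_1)=(1,K^{1/2-N}\sin y)$. For $2\le j\le N+1$, let $(\mu_j,U_j)$ be the state of the mirror just after time $j$. Put $\delta_j=K^{j-N-1/2}$. We claim that these states are the same for all sticky solutions and that, in every $C^m$ norm as $n\to\infty$,
\begin{equation}\label{e:amplify}
\mu_j=j+o(\delta_j),\qquad U_j=K-\frac Kj+\delta_j\big(C_j\sin(y+\theta_j)+o(1)\big).
\end{equation}
Here $C_j>0$ is independent of $n$, while the phase $\theta_j$ may depend on $n$.

Suppose the claim holds for some $j\le N$, so that $\delta_j\le K^{-1/2}$. The time until the next pair arrives is $h_j=1$, except that $h_1=2$. Since $U_j'$ is small, Lemma~\ref{l:ws} shows that every sticky solution moves freely between integer times during this period. Just before the collision, the mirror has density and velocity
\[
\mu=j-jh_jU_j'+o(\delta_j),\qquad U=K-K/j+O(\delta_j),
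\]
up to a translation in $y$. The pair brings density $1$, tangential velocity $K$, and no normal momentum. Hence $\mu_{j+1}=\mu+1$ and
\[
U_{j+1}=K-\frac\mu{\mu+1}(K-U)=K-\frac K{j+1}+\frac{Kh_j}{(j+1)^2}\,U_j'+o(K\delta_j).
\]
This proves \eqref{e:amplify} for $j+1$. Note that $\delta_{N+1}=K^{1/2}$ is large.

\textbf{Step 3: Formation of atoms.} Let $N+1<t<t_c$. As long as the last layer is at a positive distance from the other mass, (S2) does not mix the two. So the last layer moves rigidly, and the other mass stays on the mirror.

Label the mass on the mirror by its position $y$ at time $N+1$. By (S1) and continuity, its cyclic order is preserved. Thus any two labels that meet belong to an arc that has collapsed to an atom. Let $S$ be the set of labels that are not in an atom at time $t_c$. These labels move freely, by (S2), and $y\mapsto y+U_{N+1}(y)$ is injective on $S$, up to a null set. The area formula gives
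\[
\int_S|1+U_{N+1}'|\dd y\le2\pi n .
\]
By \eqref{e:amplify}, the integrand exceeds $K^{1/4}$ outside a set of length $o(n)$. Hence $|S|=o(n)$. At time $t_c$, atoms therefore carry a fraction $\frac{N+1}{N+2}-o(1)$ of the total mass.

\textbf{Step 4: The last collision.} Let $X$ be the first component of $Z$, and put $P_1=\E[v^0\mid Z(t_c)]$. The last layer gives no mass to any single point, so $P_1=0$ on the atoms. We have $X(t_c)=0$ and $\dot X(s)=\E[P_1\mid Z(s)]$ for a.e. $s>t_c$. The tower property gives
\[
X(t)=\E[X(t)\mid Z(t)]=(t-t_c)\,\E[P_1\mid Z(t)]=(t-t_c)\dot X(t)
\]
for a.e. $t>t_c$. Thus $\dot X$ is constant along almost every trajectory. As $t\downarrow t_c$, the $\sigma$-algebras generated by $Z(t)$ increase to the one generated by $Z(t_c)$. By the martingale convergence theorem, the constant is $P_1$.

The atoms therefore remain on $x=0$ forever. For $t>t_c$, every weak limit of $\rho_n(t)$ has at least a fraction $\frac{N+1}{N+2}$ of its mass on this line, whereas the one-dimensional solution has none there.

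If $\phi>0$, we multiply all initial velocities by a constant large enough that the last collision takes place before time $1/\kappa$. Lemma~\ref{l:time} then gives the conclusion for all large $t$ and for the limiting profiles.
\end{proof}

\begin{REMARK}
Global sticky solutions do exist for the data in the last proof. On $(N+1,t_c)$ one can use the one-dimensional solution along the mirror. After $t_c$, labels with different values of $P_1$ lie on different vertical lines, and one can use the one-dimensional solution along each of these lines.
\end{REMARK}

\end{document}
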